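# A short proof of global existence and subconvergence for the $p$-elastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blatt, Hopper and Vorderobermeier proved that, for $p\ge2$, the $L^2$-gradient flow of the length-penalized $p$-elastic energy of closed curves in $\mathbb R^n$ has a global weak solution that subconverges to a critical point. We give a short, self-contained proof. It uses one minimizing movement scheme and three elementary lemmas. It needs no parabolic theory and never differentiates the curvature.

## 1. The theorem

Fix $n\ge2$, $p\in[2,\infty)$ and $\lambda>0$. Function spaces consist of maps from $\mathbb T=\mathbb R/\mathbb Z$ to $\mathbb R^n$, and a prime denotes $\partial_x$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(dx)$, and $\|\cdot\|_q$ for the norm of $L^q(dx)$.

For a regular curve $f\in W^{2,p}$, let $L_f$ be its length and $P_f(x)$ the orthogonal projection onto $f'(x)^\perp$. Its curvature vector is $\kappa=P_ff''/|f'|^2$, and $ds=|f'|\,dx$. The energy and its first variation are
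$$
E(f)=\frac1p\int_{\mathbb T}|\kappa|^p\,ds+\lambda L_f,
\qquad
\delta E(f)V=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}E(f+\varepsilon V).
$$
The normal velocity of a family of curves is $\partial_t^\perp f=P_f\,\partial_tf$. The set of constant-speed curves is
$$
\mathcal M=\{f\in W^{2,p}:\ |f'|\equiv L_f>0\}.
$$

**Theorem** ([3, Theorem 1.1]). *For every $f_0\in\mathcal M$ there is a family $f:[0,\infty)\to\mathcal M$ with $f(0)=f_0$ and the following properties.*

**(a)** *We have $f\in H^1(0,T;L^2)\cap L^\infty(0,T;W^{2,p})$ for every $T<\infty$. There is a constant $C=C(n,p,\lambda,E(f_0))$ such that, for all $t,r\ge0$,*
$$
\int_0^\infty\|\partial_tf\|^2\,dt\le C,\qquad
\|f(t)-f(t,0)\|_{W^{2,p}}\le C,\qquad
\|f(t)-f(r)\|\le C|t-r|^{1/2}.
$$

**(b)** *For every $V\in C_c^\infty([0,\infty)\times\mathbb T,\mathbb R^n)$,*
$$
\int_0^\infty\!\!\int_{\mathbb T}\partial_t^\perp f\cdot V\,ds\,dt=-\int_0^\infty\delta E(f)V\,dt .
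$$

**(c)** *There are times $t_j\to\infty$ such that $f(t_j)-f(t_j,0)$ converges strongly in $W^{2,p}$ to a critical point of $E$.*

**On the function spaces.** In [3], property (a) is written as
$$f\in H^1([0,\infty),L^2)\cap L^\infty([0,\infty),W^{2,p})\cap C^{1/2}([0,\infty),L^2).$$
On the half-line this cannot be taken literally. By (1) below, constant-speed curves of bounded energy satisfy $C^{-1}\le L_f^2=-\langle f,f''\rangle\le C\|f\|$, so $\int_0^\infty\|f\|^2dt=\infty$. Statement (a) spells out the bounds that [3, §4] establishes. Those on derivatives and differences are global in time, and that on the position of the curve is local in time. A time-independent bound on the point $f(t,0)$ is proved neither there nor here.

### Previous work

For $p=2$ and smooth data, global existence and subconvergence in $\mathbb R^n$ are due to Dziuk, Kuwert and Schätzle [4].

To my knowledge, the only previous proof of the full theorem is that of Blatt, Hopper and Vorderobermeier [3]. They regularize the energy with two parameters and solve the resulting sixth-order flow, using parabolic short-time existence and interpolation estimates for all derivatives of the curvature. They then prove uniform Besov estimates, reparametrize, and remove the regularization. A further approximation handles nonsmooth data.

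Three related results use De Giorgi's minimizing movements.

- Blatt, Hopper and Vorderobermeier [2] penalize the normal displacement of approximate normal graphs. They obtain a short-time solution, with test functions orthogonal to a mollified tangent field.
- Badal [1] penalizes a symmetrized normal displacement of constant-speed curves, under an angle constraint on consecutive tangents. He obtains global solutions for open planar curves with repelling endpoints and $p=2$.
- Okabe and Wheeler [6] penalize the full displacement of closed planar constant-speed curves. They obtain global solutions for $p\ge2$ and subconvergence for $p=2$. Their weak equation contains a nonlocal tangential term and differs from (b).

Both [1] and [6] prove higher regularity of the discrete solutions in order to pass to the limit.

### What is new

The contribution is the proof, which rests on two simplifications.

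1. A one-sided differential inequality controls the tangential displacement between *any* two constant-speed curves of bounded energy (Lemma 1). As a result, a scheme on $\mathcal M$ with a quadratic penalty starts directly from $f_0$, runs for all time, and produces exactly equation (b). No graphs, angle constraints or restarts are needed.
2. One comparison inequality between two curves (Lemma 3) gives strong $W^{2,p}$ convergence, both as the time step tends to zero and as $t_j\to\infty$. It replaces all higher regularity estimates.

Several ideas are borrowed. Penalizing normal displacement on constant-speed curves, and the reparametrized variations in Lemma 2, come from Badal [1]; see also [6, Lemma 3.5]. A small weight on tangential motion appears in the numerical work of Elliott and Fritz [5]. Lemma 3 is a version of the classical monotonicity argument for the $p$-Laplacian, which [3] applies to shifts of a single curve.

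Beyond calculus and basic integration theory, we use only weak compactness, the compact embedding $W^{2,p}\subset C^1$, and the implicit function theorem.

## 2. Curves of bounded energy

Put $E_0=E(f_0)$ and $K=\{f\in\mathcal M:E(f)\le E_0\}$. Constants $C$ depend only on $n,p,\lambda,E_0$.

**Bounds.** For $f\in\mathcal M$ we have $f'\cdot f''=0$, and hence
$$E(f)=\tfrac1pL_f^{1-2p}\|f''\|_p^p+\lambda L_f .$$
Let $f\in K$. Then $L_f\le E_0/\lambda$. Since $f'$ has mean zero,
$$L_f^p=\|f'\|_\infty^p\le\|f''\|_p^p\le pE_0L_f^{2p-1}.$$
Therefore
$$
C^{-1}\le L_f\le C,\qquad \|f''\|\le\|f''\|_p\le C\qquad(f\in K).\tag{1}
$$

**Compactness.** By (1), every sequence in $K$ that is bounded in $L^2$ has a subsequence converging weakly in $W^{2,p}$ and strongly in $C^1$. The limit has constant positive speed. By the formula for $E$ above, the energy is lower semicontinuous along this subsequence. In particular the limit lies in $K$.

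**First variation.** For any regular curve, $E(f)=\int_{\mathbb T}F(f',f'')\,dx$ with
$$
F(a,b)=\tfrac1p|a|^{1-2p}\Big(|b|^2-\frac{(a\cdot b)^2}{|a|^2}\Big)^{p/2}+\lambda|a| .
$$
The function $F$ is $C^1$ for $a\neq0$. Along $f+\varepsilon V$ with $V\in W^{2,p}$ and $\varepsilon$ small, its $\varepsilon$-derivative is dominated by a multiple of $(1+|f''|+|V''|)^p$. So we may differentiate under the integral. The term $(a\cdot b)^2/|a|^2$ has zero differential where $a\cdot b=0$. Thus, for $f\in\mathcal M$ and $L=L_f$,
$$
\delta E(f)V=L^{1-2p}\!\int_{\mathbb T}|f''|^{p-2}f''\cdot V''\,dx
+\int_{\mathbb T}\Big(\frac\lambda L-\frac{2p-1}{p}\,\frac{|f''|^p}{L^{2p+1}}\Big)f'\cdot V'\,dx.\tag{2}
$$
On $K$, it follows that $|\delta E(f)V|\le C\|V\|_{W^{2,p}}$ and that $f\mapsto\delta E(f)V$ is continuous for the $W^{2,p}$ norm.

**The metric.** For $f\in K$ define a symmetric nonnegative operator on $L^2$ by
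$$
A_fu=L_fP_fu+\langle f',u\rangle f',
\qquad\text{so that}\qquad
\langle A_fu,u\rangle=L_f\|P_fu\|^2+\langle f',u\rangle^2 .
$$
The first term is the squared $L^2(ds)$ norm of the normal part of $u$. The second detects shifts of the parameter.

We claim that
$$
\|A_f-A_g\|_{\rm op}\le C\|f'-g'\|_\infty\le C\|f-g\|^{1/4}\qquad(f,g\in K).\tag{3}
$$
The matrix $L_fP_f=|f'|I-f'\otimes f'/|f'|$ is a $1$-homogeneous function of $f'$ that is smooth away from $0$, so it is Lipschitz in $f'$. With (1), this gives the first inequality. For the second, put $u=f-g$. Each component of $u'$ has a zero, so $\|u'\|_\infty^2\le2\|u'\|\|u''\|$. Integration by parts gives $\|u'\|^2\le\|u\|\|u''\|$. Finally, $\|u''\|\le C$ by (1).

## 3. Three lemmas

The operator $A_g$ has an infinite-dimensional kernel. Nevertheless, it controls differences of constant-speed curves.

**Lemma 1.** *If $f,g\in K$ and $L_f\le L_g$, then $u=f-g$ satisfies $\|u\|^2\le C\langle A_gu,u\rangle$.*

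*Proof.* Put $\varphi=g'\cdot u$. We have $g'\cdot u'\le L_gL_f-L_g^2\le0$ and $g''\perp g'$. Hence
$$
\varphi'=g''\cdot u+g'\cdot u'\le g''\cdot P_gu .
$$
Given any $x,y\in\mathbb T$, integrate from $y$ to $x$ in the positive direction to get
$$\varphi(x)-\varphi(y)\le\|g''\|\,\|P_gu\|.$$
The same bound holds with $x$ and $y$ interchanged. The mean of $\varphi$ is $\langle g',u\rangle$, so
$$\|\varphi\|_\infty\le|\langle g',u\rangle|+C\|P_gu\|.$$
Now use $|u|^2=|P_gu|^2+\varphi^2/L_g^2$ and (1). ∎

Next, every variation can be realized inside $\mathcal M$.

**Lemma 2.** *Let $f\in K$ and $V\in W^{2,p}$. For small $|\varepsilon|$ there are curves $\gamma_\varepsilon\in\mathcal M$ with $\gamma_0=f$ and $E(\gamma_\varepsilon)=E(f+\varepsilon V)$, such that $W=\partial_\varepsilon\gamma_\varepsilon|_{\varepsilon=0}$ exists in $L^2$ and*
$$
A_fW=L_fP_fV,\qquad \|W\|\le C\|V\|_{C^1}.
$$

*Proof.* For a constant $c$ to be chosen, let
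$$
\sigma_\varepsilon(x)=c\varepsilon+\frac1{L_{f+\varepsilon V}}\int_0^x|f'+\varepsilon V'|\,dy,
\qquad
\gamma_\varepsilon=(f+\varepsilon V)\circ\sigma_\varepsilon^{-1}.
$$
For small $|\varepsilon|$, the map $\sigma_\varepsilon$ induces a $C^1$ diffeomorphism of $\mathbb T$ of class $W^{2,p}$, and $\sigma_0=\mathrm{id}$. The curve $\gamma_\varepsilon$ is a constant-speed reparametrization of $f+\varepsilon V$. So it lies in $\mathcal M$ and has the same energy.

The function $\sigma_\varepsilon(x)$ is jointly $C^1$ in $(\varepsilon,x)$. By the implicit function theorem, so is $\gamma_\varepsilon(x)$. Differentiating $\gamma_\varepsilon\circ\sigma_\varepsilon=f+\varepsilon V$ at $\varepsilon=0$ gives
$$
W=V-(c+\xi)f',\qquad
\xi(x)=L_f^{-2}\Big(\int_0^xf'\cdot V'\,dy-x\int_0^1f'\cdot V'\,dy\Big).
$$
Choose $c=L_f^{-2}\langle f',V\rangle-\int_0^1\xi\,dx$. Then $\langle f',W\rangle=0$ and $P_fW=P_fV$, which gives the identity. The bound on $W$ follows from $|c|+\|\xi\|_\infty\le C\|V\|_{C^1}$. ∎

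The last lemma upgrades $C^1$ convergence to $W^{2,p}$ convergence.

**Lemma 3.** *Let $f,g\in K$ and $S\ge0$. Suppose that $|\delta E(f)V|+|\delta E(g)V|\le S\|V\|_{C^1}$ for all $V\in W^{2,p}$. Then*
$$
\|f''-g''\|_p^p\le C(1+S)\|f-g\|_{C^1}.
$$

*Proof.* By (1), the second integral in (2) is bounded in absolute value by $C\|V\|_{C^1}$. Hence
$$
\Big|\int_{\mathbb T}|f''|^{p-2}f''\cdot V''\,dx\Big|\le C(1+S)\|V\|_{C^1},
$$
and likewise for $g$. Take $V=f-g$ and subtract the two integrals. The claim follows because, for $a,b\in\mathbb R^n$,
$$
\begin{aligned}
(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b)
&=\tfrac12(|a|^{p-2}+|b|^{p-2})|a-b|^2+\tfrac12(|a|^{p-2}-|b|^{p-2})(|a|^2-|b|^2)\\
&\ge2^{1-p}|a-b|^p .
\end{aligned}
$$
Here the second summand is nonnegative, and $\max(|a|,|b|)\ge|a-b|/2$. ∎

## 4. Proof of the theorem

### Step 1. The scheme

Fix a time step $h\in(0,1)$. Starting from $f_0$, and given $f_{k-1}\in K$, let $f_k$ minimize over $\mathcal M$ the functional
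$$
G_k(f)=E(f)+\frac1{2h}\big\langle B_k(f-f_{k-1}),\,f-f_{k-1}\big\rangle,
\qquad B_k=A_{f_{k-1}}+\sqrt h\,I .
$$
The set $\{G_k\le E_0\}$ contains $f_{k-1}$ and lies in $K$. It is bounded in $L^2$ because $B_k\ge\sqrt h\,I$. By the compactness in §2, a minimizer $f_k\in K$ exists.

Put $u_k=f_k-f_{k-1}$ and $v_k=u_k/h$. Comparison with $f_{k-1}$ gives
$$
\frac1{2h}\langle B_ku_k,u_k\rangle\le E(f_{k-1})-E(f_k).\tag{4}
$$

### Step 2. The velocity bound

By (4), $\|u_k\|^2\le2E_0\sqrt h$. So (3) gives
$$
\|B_k-A_{f_{k-1}}\|_{\rm op}+\|B_k-A_{f_k}\|_{\rm op}\le Ch^{1/16}.\tag{5}
$$
Apply Lemma 1 to $f_{k-1}$ and $f_k$, with the longer of the two as $g$. By (5),
$$
\|u_k\|^2\le C\langle B_ku_k,u_k\rangle+Ch^{1/16}\|u_k\|^2 .
$$
From now on take $h$ so small that the last term can be absorbed. This condition does not depend on $k$. Summing (4) yields
$$
\sum_{k\ge1}h\|v_k\|^2\le C.\tag{6}
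$$

### Step 3. The discrete equation

Let $V\in W^{2,p}$, and take $\gamma_\varepsilon$ and $W$ from Lemma 2 with $f=f_k$. Since $G_k(\gamma_\varepsilon)$ is minimal at $\varepsilon=0$,
$$
\delta E(f_k)V+\langle v_k,B_kW\rangle=0 .
$$
Replace $B_k$ by $A_{f_k}$, and use (5) and Lemma 2. This gives
$$
\big|\delta E(f_k)V+\langle v_k,L_{f_k}P_{f_k}V\rangle\big|\le Ch^{1/16}\|v_k\|\,\|V\|_{C^1}.\tag{7}
$$
In particular,
$$
|\delta E(f_k)V|\le C\|v_k\|\,\|V\|_{C^1}.\tag{8}
$$

### Step 4. The limit, and proof of (a)

Set $f^h(0)=f_0$. For $t\in((k-1)h,kh]$, set $f^h(t)=f_k$ and $v^h(t)=v_k$. By (6), along a sequence $h\to0$ we have $v^h\rightharpoonup v$ weakly in $L^2(0,\infty;L^2)$. Define
$$
f(t)=f_0+\int_0^tv(r)\,dr .
$$
Then $f(0)=f_0$, $\partial_tf=v$ and $\int_0^\infty\|v\|^2dt\le C$. The Hölder bound in (a) follows from the Cauchy–Schwarz inequality.

By (6) again,
$$\Big\|f^h(t)-f_0-\int_0^tv^h(r)\,dr\Big\|\le C\sqrt h .$$
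Hence $f^h(t)\rightharpoonup f(t)$ weakly in $L^2$ for every $t$. The compactness in §2 improves this to
$$
f(t)\in K\quad\text{and}\quad f^h(t)\to f(t)\ \text{ in }C^1\qquad\text{for every }t\ge0.\tag{9}
$$
Together with (1), this proves (a).

### Step 5. Strong convergence, and proof of (b)

Fix $T<\infty$. By (1) and (6), the norms $\|f^h(t)\|_{C^1}$ are bounded uniformly in $h$ and $t\le T$. By (9) and dominated convergence, $f^h\to f$ in $L^q(0,T;C^1)$ for every finite $q$.

Let $h$ and $\ell$ be two time steps in our sequence. Lemma 3 and (8) give
$$
\int_0^T\|(f^h-f^\ell)''\|_p^p\,dt
\le C\int_0^T\big(1+\|v^h\|+\|v^\ell\|\big)\,\|f^h-f^\ell\|_{C^1}\,dt .
$$
By Cauchy–Schwarz and (6), the right side tends to $0$ as $h,\ell\to0$. Thus $f^h\to f$ in $L^p(0,T;W^{2,p})$. Along a further subsequence, $f^h(t)\to f(t)$ in $W^{2,p}$ for almost every $t\le T$.

Let $V$ be smooth with compact support in $[0,T)\times\mathbb T$. Integrating (7) in time and using (6), we obtain
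$$
\int_0^T\delta E(f^h)V\,dt+\int_0^T\langle v^h,L_{f^h}P_{f^h}V\rangle\,dt\longrightarrow0 .
$$
The first integral tends to $\int_0^T\delta E(f)V\,dt$, by dominated convergence and the properties stated after (2). In the second, $v^h\rightharpoonup v$ weakly, while $L_{f^h}P_{f^h}V\to L_fP_fV$ strongly in $L^2(0,T;L^2)$ by (9) and dominated convergence. Its limit is therefore
$$
\int_0^T\langle v,L_fP_fV\rangle\,dt=\int_0^T\!\!\int_{\mathbb T}\partial_t^\perp f\cdot V\,ds\,dt .
$$
Since $T$ was arbitrary, this proves (b).

### Step 6. Proof of (c)

Test (b) with $\eta(t)V(x)$, where $\eta\in C_c^\infty(0,\infty)$ and $V$ ranges over a countable set of smooth maps that is dense in $W^{2,p}$. Outside a single null set of times,
$$
\delta E(f(t))V=-\langle v(t),L_{f(t)}P_{f(t)}V\rangle
$$
for all these $V$. By density the identity holds for all $V\in W^{2,p}$. At such times,
$$
|\delta E(f(t))V|\le C\|v(t)\|\,\|V\|\qquad\text{for all }V\in W^{2,p}.\tag{10}
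$$
Since $\int_0^\infty\|v\|^2dt<\infty$, we can choose such times $t_j\to\infty$ with $\|v(t_j)\|\to0$.

The curves $g_j=f(t_j)-f(t_j,0)$ lie in $K$ and are bounded in $L^2$. So a subsequence converges in $C^1$ to some $g\in K$. By (10) and translation invariance, Lemma 3 applies to every pair $g_i,g_j$ with one fixed $S$. The subsequence is therefore Cauchy in $W^{2,p}$, and $g_j\to g$ in $W^{2,p}$. Finally, by (10),
$$
\delta E(g)V=\lim_{j\to\infty}\delta E(g_j)V=0\qquad\text{for all }V\in W^{2,p}.
$$
Thus $g$ is a critical point of $E$, and the theorem is proved. ∎

**Remark.** The Besov regularity obtained in [3] was not needed, but it follows at once. Apply Lemma 3 and (10) to $f(t)$ and its shift $f(t,\cdot+y)$. By (1), these curves are at $C^1$ distance at most $C|y|^{1-1/p}$ for $|y|\le1$. So, for almost every $t$,
$$
\|f''(t,\cdot+y)-f''(t,\cdot)\|_p^p\le C\big(1+\|\partial_tf(t)\|\big)\,|y|^{1-1/p}.
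$$
Since $1-1/p\ge1/2$, this contains the bound on $\kappa$ in $L^p(0,T;B^{1/(2p)}_{p,\infty})$ from [3, Theorem 4.1].
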